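\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\langle #1\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Exact boundary of parallel retrieval in multitasking associative networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We determine rigorously when a network of $N$ neurons retrieves $P=\alpha N$ finitely diluted patterns in parallel. The cavity method predicts two linear instabilities of the parallel state, to growing field variances and to growing field means, but does not exclude an earlier discontinuous transition. We prove that the equilibrium pattern overlaps are distributed as for isolated patterns if and only if neither instability threshold is exceeded. This holds for any pattern bias and for degree distributions with finite mean, and it includes the critical surface itself. In particular, scale-free networks with a divergent second moment have no parallel phase at any finite temperature. For finite second moments, we also find the sign of the interference between patterns wherever exactly one threshold is exceeded.
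\end{abstract}

\maketitle

Associative neural networks entered statistical mechanics through the model of Hopfield \cite{hopfield} and its replica solution by Amit, Gutfreund and Sompolinsky \cite{AGS}. That network recalls one pattern at a time. If most pattern entries are blank, different groups of neurons can instead recall different patterns at once \cite{multi}. Such multitasking networks are marginals of diluted bipartite spin glasses. Their finitely connected version, which stores extensively many patterns, was studied with replicas for Poisson degrees in \cite{immune}.

Sollich, Tantari, Annibale and Barra \cite{STAB} extended the analysis to general degrees and biased patterns by the cavity method. They identified parallel retrieval with the solution in which all cavity fields vanish, and located the surface on which this solution becomes linearly unstable. A linear analysis cannot rule out a discontinuous transition at a higher temperature. This is a real concern: for certain interactions among five or more binary spins the linear, or Kesten--Stigum, criterion gives the wrong threshold, and its validity is being decided model by model \cite{typology,GP,Gu}.

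Sharp rigorous thresholds are known for pair interactions in the symmetric Viana--Bray model \cite{GT}, in ferromagnets \cite{DM,DGH} and in the antiferromagnet on random regular graphs \cite{CLMS}. For many-spin factors that satisfy symmetry and convexity hypotheses, the threshold is known in the form of an infinite-dimensional variational problem \cite{CKPZ,CHLMPP}. To our knowledge, none of these results locates the transition of a multitasking network, whose factors have unbounded size and whose bias lets glassy and ferromagnetic order compete. Here we prove that the surface of \cite{STAB} is the exact boundary of parallel retrieval. No assumption of replica symmetry is made.

We consider neurons $\sigma_i=\pm1$, $i\le N$, and patterns $\mu\le P$. Neuron $i$ has $d_i$ sockets and pattern $\mu$ has $e_\mu$ slots, with $L=\sum_id_i=\sum_\mu e_\mu$. The links are a uniformly random matching $\pi$ of slots to sockets, repeated links being allowed. Slot $k$ of pattern $\mu$ carries an entry $\xi^\mu_k$ and sees the spin $s^\mu_k$ of its neuron. The Hamiltonian is
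\[
H=-\frac12\sum_\mu m_\mu^2,\qquad m_\mu=\sum_k\xi^\mu_ks^\mu_k ,
\]
and $\av{\cdot}$ is the Gibbs average at $0<\beta<\infty$. The entries are i.i.d. Their sign has mean $a\in[-1,1]$. Their modulus is independent of the sign and takes finitely many positive values, the usual case being $|\xi|=1$.

We assume that $P/N\to\alpha>0$ and that the empirical degree distributions converge to $P(d)$ and $P(e)$, together with their first two moments. The means $\bar d=\alpha\bar e$ are finite, while the second moments may be infinite. The branching ratios $B_d=\E[d(d-1)]/\bar d$ and $B_e=\E[e(e-1)]/\bar e$ are taken to be positive.

An isolated pattern has the law $b^0_\mu(s)=2^{-e_\mu}F_\mu(s)$, where $F_\mu\propto e^{\beta m_\mu^2/2}$ is normalized accordingly. Let $C_{kl}$ be the mean of $s_ks_l$ under $b^0_\mu$. Averaging over a pattern whose size is drawn from $P(e)$, define
\be\label{AM}
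A=\frac{B_d}{\bar e}\,\E\sum_{k\ne l}C_{kl}^2,\qquad
M=a^2\frac{B_d}{\bar e}\,\E\sum_{k\ne l}|C_{kl}| ,
\ee
with $M=0$ if $a=0$. The bifurcations found in \cite{STAB} are $A=1$ for the variances and $M=1$ for the means. For $|\xi|=1$, $|C_{kl}|$ equals
\[
\Xi_e=\av{\sinh^2z\,\cosh^{e-2}z}_z/\av{\cosh^ez}_z ,
\]
with $z$ a centred Gaussian of variance $\beta$.

Let $P_\mu$ be the Gibbs distribution of the overlap $m_\mu$, and $P^0_\mu$ its distribution in isolation. We measure cross-talk by the mean total variation distance
\[
\Delta_N=\frac1P\sum_\mu\E\,\|P_\mu-P_\mu^0\| .
\]
We also use the link magnetization $y=L^{-1}\sum_id_i\sigma_i$ and the excess pressure
\[
p_N=\frac1N\E\ln Z,\qquad Z=2^{-N}\sum_\sigma\prod_\mu F_\mu .
\]
Differentiating shows that $2Np_N$ is the integral over $[0,\beta]$ of the mean gain in $\sum_\mu m_\mu^2$ relative to isolated patterns. The sign of $p_N$ therefore says whether interference is, on balance, constructive or destructive.

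\medskip\noindent
{\bf Theorem.} {\em (i) If $A\le1$ and $M\le1$, then $\Delta_N\to0$ and $p_N\to0$. Moreover, for fixed $r$ and randomly chosen patterns $\mu_1,\dots,\mu_r$, the expected total variation distance between the Gibbs law of $(s^{\mu_1},\dots,s^{\mu_r})$ and $\bigotimes_jb^0_{\mu_j}$ tends to zero.

(ii) If $A>1$ or $M>1$, then $\liminf\Delta_N>0$.

(iii) If $A\le1<M$, then $\liminf p_N>0$ and $\liminf\E\av{y^2}>0$. If $M\le1<A<\infty$, then $\limsup p_N<0$.}
\medskip

By Griffiths' inequalities \cite{KS}, $|C_{kl}|\ge c_0>0$ uniformly in the pattern size. Hence $A<\infty$ exactly when both second moments are finite. If either diverges, (ii) applies at every $\beta>0$. For $|\xi|=1$ and Poisson degrees with $\bar e=c$, conditioning on the degrees gives the exact capacity
\[
\alpha_c=\Big[c^2\max\big(\E\,\Xi^2_{n+2},\ a^2\,\E\,\Xi_{n+2}\big)\Big]^{-1},
\]
where $n$ is Poisson with mean $c$.

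In the proof we take $a\ge0$, since $H$ is even in $\xi$. We also condition on the moduli $|\xi|$, whose empirical statistics converge almost surely. We write $D(\cdot\|\cdot)$ for relative entropy and $I(x)$ for the relative entropy of a spin of mean $x$ with respect to a uniform spin. Four known facts are used.

(F1) The theorem of Ding, Song and Sun \cite{DSS} states that, in a pair ferromagnet with arbitrary fields, the influence of one spin on another is largest when the fields vanish. Explicitly,
\be\label{dss}
|\Cov(s_k,s_l)|\le|C_{kl}|\Var(s_l),
\ee
where $C_{kl}$ is the zero-field correlation. This applies to $b^0_\mu$ in any fields, after the gauge change $s_k\to\sgn(\xi_k)s_k$.

(F2) A {\em switch} exchanges the sockets of two links. Divide slots and sockets into classes $\theta$ with $L_\theta$ links each, and let $\rho_0$ be the uniform law on matchings that respect the classes. A function of $n$ such links that changes by $O(1)$ under a switch has Gaussian tails on the scale $\sqrt n$ \cite{Wormald}. One example is the number of vertices with a given finite neighbourhood. Thus, if the frequencies of the decorated vertices and their mean degrees converge, the neighbourhood frequencies converge to those of the branching process that explores the matching, with exponentially small deviation probabilities. With a single class we call the limiting tree $\TT$.

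(F3) Any positive law $\rho$ on these matchings satisfies
\be\label{mlsi}
D(\rho\|\rho_0)\le c\sum_\theta\frac1{L_\theta}\sum_{\lambda,\lambda'\in\theta}\E_\rho\ln\frac{\rho(\pi)}{\rho(\pi^{\lambda\lambda'})} .
\ee
Here $c$ is universal and $\pi^{\lambda\lambda'}$ is $\pi$ with the links $\lambda,\lambda'$ switched. This is the modified logarithmic Sobolev inequality for random transpositions \cite{GQ,BT}, tensorized over the classes.

(F4) For any laws $\rho,\rho'$ and any function $f$, $\E_\rho f\le D(\rho\|\rho')+\ln\E_{\rho'}e^f$. In particular, if $D(\rho\|\rho')=o(N)$, events that are exponentially unlikely under $\rho'$ have vanishing probability under $\rho$.

{\em Cavity fields --}
We first control large cavity fields on the tree. Neurons are arranged in levels, consecutive levels being separated by one pattern. The following consequence of (\ref{dss}) has the form of an information-percolation bound \cite{EKPS,PW}.

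\medskip\noindent
{\bf Lemma 1.} {\em Let $A\le1$, root $\TT$ at a pattern $\mu$, and let $Y$ be the spins on level $\ell$. The supremum of $\Var\E[f(s^\mu)|Y]$, over all $f$ with values in $[0,1]$ and all Gibbs measures with arbitrary fields on the first $\ell$ levels, tends to zero in probability as $\ell\to\infty$.}
\medskip

For a neuron $o$, let $Y_o$ be the part of $Y$ below it. Let $\eta_o$ be the supremum over fields of $\Var\E[\sigma_o|Y_o]/\Var\sigma_o$, so that $\eta_o=1$ on level $\ell$. Reveal the $Y_j$ of the children $j$ of $o$ one at a time. Those already revealed only modify the fields. Since $\sigma_j$ is binary, $\E[\sigma_o|\sigma_j]$ is affine in $\sigma_j$, and at each step
\[
\Var\E[\sigma_o|Y_j]\le\eta_j\frac{\Cov(\sigma_o,\sigma_j)^2}{\Var\sigma_j}\le\eta_jC_{oj}^2\Var\sigma_o .
\]
The last inequality uses (\ref{dss}) in both directions. By the law of total variance,
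\[
1-\eta_o\ge\prod_j(1-C_{oj}^2\eta_j).
\]
So $\eta_o$ is at most the probability that $o$ is connected to level $\ell$ when each child $j$ is kept with probability $C_{oj}^2$. Averaged over the tree, this cluster is a Galton--Watson process with mean offspring $A$. It has a positive probability of no offspring, so it dies out for $A\le1$. The same revealing argument at the root gives $\Var\E[f|Y]\le\sum_{j\in\mu}\eta_j$, which proves the lemma.

{\em Free energy --}
The zero-field solution corresponds to the {\em free measure} on $\TT$. In it the root spin is uniform, and each pattern draws its remaining spins from $b^0_\mu$ given its parent spin. Call a random configuration $\sigma$, defined jointly with the network, {\em locally free} if the neighbourhood frequencies of the spin-labelled network converge in probability to those of this measure. The relation between such local statistics and entropy has been studied for regular graphs in \cite{BBS,Shriver}. We use an exact identity at finite $N$.

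Let $X=(\sigma,\xi,s)$, where $s$ lists the spins seen by all slots, and let $\PP$ be the joint law of the network and a Gibbs sample. Let $\QQ$ be the law of $X$ under which $\sigma$ is uniform, $\xi$ has its usual law, and the $s^\mu\sim b^0_\mu$ are drawn independently of $\sigma$ and of each other. For matchings that join equal spins,
\be\label{joint}
\PP(X,\pi)=\frac{2^L\,\QQ(X)}{L!\,Z(\pi,\xi)} .
\ee
There are $n!(L-n)!$ such matchings, where $n=L(1+y)/2$. Averaging the logarithm of (\ref{joint}) gives
\be\label{identity}
Np_N=L\,\E\av{I(y)}-D_0-D_1+O(\ln N).
\ee
Here $D_0=D(\PP_X\|\QQ)$, and $D_1$ is the mean relative entropy of $\PP(\pi|X)$ with respect to the uniform law on these matchings.

Facts (F2) and (F4), with the two spin values as classes, give a criterion:

\smallskip\noindent
$(*)$ {\em The Gibbs sample is locally free if $D_1=o(N)$ and the frequencies of $(d_i,\sigma_i)$ and of $(\xi^\mu,s^\mu)$ converge to their values under $\QQ$.}

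\medskip\noindent
{\bf Lemma 2.} {\em Let $M\le1$ and $A<\infty$. Then $\limsup p_N\le0$, and the Gibbs sample is locally free along any subsequence on which $p_N\to0$.}
\medskip

Under $\QQ$ put $\tilde s_k=\sgn(\xi_k)s_k$. In each pattern the pair $(\tilde s,s)$ is a zero-field ferromagnet, in which $s_k$ is attached to $\tilde s_k$ by a coupling $\tanh^{-1}a$ (for $a=1$ they coincide). The correlation of $s_k$ and $s_l$, $k\neq l$, is $a^2|C_{kl}|$. Apply a field $h\ge0$ to every $s_k$, and let $t_k(h)$ be the mean of $s_k$. By (\ref{dss}),
\[
t_k'\le\chi_k(1-t_k^2),\qquad\chi_k=1+a^2\sum_{l\ne k}|C_{kl}| ,
\]
so $t_k\le\tanh(\chi_kh)$. (This way of integrating an influence bound is familiar from entropic independence \cite{AJKPV}.) Let $\chi$ be the average of $\chi_k$ over all slots. Concavity of $\tanh$ and integration in $h$ give
\be\label{mgf}
\ln\E_\QQ\,e^{h\sum_{\mu,k}s^\mu_k}\le\frac L\chi\ln\cosh(\chi h).
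\ee
Choosing $\chi h=\tanh^{-1}|y|$, the slots have magnetization $y$ with $\QQ$-probability at most $e^{-LI(y)/\chi}$. On the neuron side a socket has mean $\tanh(d_ih)$, so the same bound holds with $\chi'=\sum_id_i^2/L$. Moreover,
\[
\frac1\chi+\frac1{\chi'}\to\frac{B_d}{B_d+M}+\frac1{1+B_d},
\]
which exceeds one for $M<1$ and equals one for $M=1$.

When $M=1$ we have $a>0$, and (\ref{mgf}) can be improved. In a pattern of size at least two, $\chi_k>1$ while $\tanh^{-1}t_k-h$ is bounded. The analytic function $t_k$ therefore equals $\tanh(\chi_kh)$ only at isolated points. Patterns of one such size have positive density, so (\ref{mgf}) holds with a gap of $N$ times an increasing function of $h$ that is positive for $h>0$.

In both cases, the $\QQ$-probability that slots and sockets both have magnetization $y$ is at most
\[
\exp[-LI(y)-N\gamma(|y|)+o(N)]
\]
uniformly in $y$, where $\gamma$ is nondecreasing and positive away from zero. Under $\PP$ the two magnetizations always agree, and they take at most $L+1$ values. Hence (F4) gives $D_0\ge\E\av{LI(y)+N\gamma(|y|)}-o(N)$, and (\ref{identity}) becomes
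\[
p_N\le-\E\av{\gamma(|y|)}-D_1/N+o(1).
\]
If $p_N\to0$, then $y\to0$ and $D_1=o(N)$, and (\ref{identity}) gives $D_0=o(N)$. The vertex frequencies concentrate exponentially under $\QQ$, so (F4) and $(*)$ complete the proof.

For a lower bound we use trial magnetizations $x_i\in[-1,1]$, given by a measurable function of the tree as seen from $i$. Let $I_\mu(x)$ be the minimum of $D(b\|b^0_\mu)$ over laws $b$ whose means are the values of $x$ on the neurons of $\mu$. The Bethe functional \cite{YFW} is
\[
\cB(x)=\E[(d_o-1)I(x_o)]-\alpha\,\E I_\mu(x),
\]
where $o$ is a typical neuron and $\mu$ a typical pattern.

\medskip\noindent
{\bf Lemma 3.} {\em If $A\le1$, then $\liminf p_N\ge\cB(x)$.}
\medskip

The functions $I$ and $I_\mu$ are continuous, and both $I_\mu$ and $|\ln F_\mu|$ are $O(e_\mu^2)$. By dominated convergence we may take $x$ to depend on a finite neighbourhood and to be bounded away from $\pm1$.

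We may also assume bounded degrees. Indeed, split each neuron and each pattern of degree above $K$ into vertices of degree one. This gives an ensemble of the same kind, with no larger $A$. The two partition functions agree after deleting the patterns that were split or are linked to a split neuron. The sum of $e_\mu^2$ over these patterns has mean at most $\epsilon_KN$, with $\epsilon_K\to0$. So the changes in $p_N$ and $\cB(x)$ vanish as $K\to\infty$.

We next condition on local structure, in the manner of \cite{BC}. For a link $\lambda$ in slot $k$ of $\mu$, let $u_0$ and $v_0$ be trivial. Let $u_{r+1}(\lambda)$ be the multiset of the $v_r$ of the other links at its neuron. Let $v_{r+1}(\lambda)$ consist of $(\xi^\mu,k)$ and the list of the $u_r$ of the other links of $\mu$. For large fixed $\ell$, the type $\theta=(u_\ell,v_\ell)$ determines $x$ at the neuron of $\lambda$, evaluated on the tree of non-backtracking walks. Record the type on the socket and on the slot. By induction on $r$, every matching that joins equal records reproduces these records. Given $\xi$ and the records, the matching therefore has the law $\rho_0$ of (F2). There are finitely many types, and their frequencies converge.

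Now plant a configuration, following the idea of \cite{AC}. Let $b_i$ be the law of a spin with mean $x_i$. Let $b_\mu$ attain $I_\mu(x)$; it equals $b^0_\mu$ in finite fields. Draw all $\sigma_i\sim b_i$ and $s^\mu\sim b_\mu$ independently, and condition on slots and sockets of each type having the same number $n_\theta$ of plus spins. Then draw $\pi$ uniformly among the matchings that preserve type and spin. Call this law $\PP^*$, and its marginal on matchings $\rho$.

The conditioning event has probability $e^{-o(N)}$. To see this, note that the expected counts agree, so typically $O(\sqrt N)$ flips of slot spins repair the discrepancy. Each flip costs a bounded factor, and at most $L^{O(\sqrt N)}$ configurations have the same repaired image. Laws of large numbers thus survive the conditioning.

All sockets and slots of one type have the same spin marginal. By (F2), the planted network therefore still converges to $\TT$, and its spins converge to the Markov field with marginals $b_\mu$ and $b_i$. This field is a Gibbs measure of the kind covered by Lemma 1. The planted weights are
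\be\label{post}
\PP^*(\sigma,\pi)\propto\prod_ib_i(\sigma_i)\prod_\mu b_\mu(s^\mu)\prod_\theta\binom{L_\theta}{n_\theta}.
\ee
Changing one link from minus to plus multiplies its binomial by $(L_\theta-n_\theta)/(n_\theta+1)$, which tends to $b_i(-)/b_i(+)$. Types of vanishing frequency are negligible here. Given the spins outside two typical neighbourhoods, the spins inside thus follow, up to $o(1)$, independent conditional laws of the Markov field. By Lemma 1, the law of $(s^\mu,s^\nu)$ given $\pi$ tends to $b_\mu\otimes b_\nu$ for typical pairs of patterns.

Switch two links of the same type that belong to $\mu$ and $\nu$. At fixed $\sigma$ this leaves every $n_\theta$ unchanged, so
\[
\frac{\rho(\pi^{\lambda\lambda'})}{\rho(\pi)}=\E^*\Big[\frac{b_\mu(s'^\mu)\,b_\nu(s'^\nu)}{b_\mu(s^\mu)\,b_\nu(s^\nu)}\Big|\pi\Big],
\]
where $s'$ has the two spins exchanged. The ratio is bounded above and below. It tends to one because the exchange is a bijection of configurations. Now (\ref{mlsi}) gives $D(\rho\|\rho_0)=o(N)$. A switch changes $\ln Z$ by $O(1)$, so (F2) and (F4) give
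\[
\E_\rho\ln Z\le\E_{\rho_0}\ln Z+o(N).
\]

It remains to bound the left side from below. Write $\cH$ for entropy. We have $\cH(\sigma|\pi)=\cH(\sigma,s)+\cH(\pi|\sigma,s)-\cH(\pi)$ and $\cH(\pi)\le\sum_\theta\ln L_\theta!$. Stirling's formula then yields
\[
\cH(\sigma|\pi)\ge\sum_\mu\cH(b_\mu)-\sum_i(d_i-1)\cH(b_i)-o(N).
\]
Using $\PP^*(\sigma|\pi)$ as a trial law in the Gibbs variational principle,
\[
\E_\rho\ln Z\ge\sum_i(d_i-1)I(x_i)-\sum_\mu I_\mu(x)-o(N).
\]
The right side is $N\cB(x)-o(N)$, which proves Lemma 3.

{\em Parallel retrieval --}
Let $A\le1$ and $M\le1$. Lemma 3 with $x=0$ and Lemma 2 show that $p_N\to0$ and that the Gibbs sample is locally free. With high probability, the first $\ell$ levels around $r$ random patterns form disjoint trees. Given the spins on level $\ell$ and beyond, the $r$ patterns are independent and follow the conditional laws on these trees. The boundary spins of each tree asymptotically follow the free measure. By Lemma 1, each conditional law is therefore close to $b^0_{\mu_j}$ with high probability when $\ell$ is large. Averaging over the boundary spins proves (i).

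{\em Growing variances --}
Beyond $A=1$, the local statistics of the zero-field solution cannot be realized on the network at all. The argument combines the Kesten--Stigum second moment \cite{EKPS} with a test on withheld patterns. Related obstructions for processes on regular trees appear in \cite{Lyons,BS}.

\medskip\noindent
{\bf Lemma 4.} {\em If $1<A\le\infty$, no random configuration is locally free, even along a subsequence. Only convergence of the degree distributions and of their means is needed.}
\medskip

Fix $e_0\ge2$ with $P(e_0)>0$. Independently of everything else, mark each pattern of size $e_0$ as a {\em probe} with probability $\delta$, and each neuron as {\em revealed} with probability $\epsilon$. Consider the tree below a neuron $o$ of a probe. Prune all probes, all patterns of size above $K$, and all descendants of neurons of degree above $K$. Choose $K$ and $\delta$ so that the mean $A'$ of $\sum_jC_{oj}^2$ over the remaining children exceeds one.

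Let $W=\sum_jC_{oj}\sigma_j$, summed over the revealed neurons on level $\ell$ of the pruned tree, where $C_{oj}$ now denotes the correlation in the free measure. Then $\E\sigma_oW=\epsilon A'^\ell$. Each neuron has at most $K^2$ children. Grouping pairs of neurons by the level $r$ of their last common ancestor gives
\[
\E W^2\le\epsilon A'^\ell+\epsilon^2K^4\sum_{r<\ell}A'^{\,r+2(\ell-r-1)} .
\]
Let $g_o$ be the conditional mean of $\sigma_o$ given the pruned tree and its revealed spins up to level $\ell$. For every $\epsilon>0$ and all large $\ell$,
\[
\E g_o^2\ge\frac{(\E\sigma_oW)^2}{\E W^2}\ge q:=\frac{A'-1}{2K^4}.
\]
Note that $q$ does not depend on $\epsilon$. By spin-flip symmetry, $\E[g_o|\sigma_o]=\sigma_o\E g_o^2$.

On the finite network, compute $g_i$ by the same rule, setting it to zero if the pruned neighbourhood is not a tree. It depends only on the revealed spins and on the network without its probes. Let $\bar g$ be the average of $g$ over the sockets occupied by the $n$ probes, and put
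\[
S=\frac1n\sum_{\mu\ {\rm probe}}\sgn(\xi^\mu_1\xi^\mu_2)\,g_{i(\mu,1)}\,g_{i(\mu,2)} ,
\]
where $i(\mu,k)$ is the neuron in slot $k$. If $\sigma$ is locally free, then $\bar g\to0$ and $S\to\E|C_{12}|\,(\E g_o^2)^2\ge c_0q^2$.

Now condition on the entries, the marks and all links outside the probes. The probes are uniformly matched to the remaining sockets. For any fixed assignment of the revealed spins, the mean of $S$ is at most $\bar g^2+O(1/n)$. By (F2), $S$ exceeds $\bar g^2+c_0q^2/2$ with probability at most $e^{-c_1N}$, where $c_1>0$ does not depend on $\epsilon$ or $\ell$. With high probability there are at most $2^{2\epsilon N}$ assignments. For small $\epsilon$, none of them produces the limits just found. This proves Lemma 4.

Lemmas 2 and 4 give the second statement of (iii). To obtain (ii), we must show that undistorted overlaps of single patterns already force local freeness. Suppose that $\Delta_N\to0$ along a subsequence. The limits below are in probability.

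Let $Z_{\setminus\cS}$ and $\av{\cdot}_{\setminus\cS}$ refer to the network without the factors of a set $\cS$ of patterns. We take $\cS$ to consist of a fixed number of random patterns of given sizes. The function $1/F_\mu$ depends only on $m_\mu$ and has mean one in isolation. Hence $Z_{\setminus\mu}/Z=\av{1/F_\mu}\to1$. Expand in products $s_J$ of the spins seen by sets $J$ of slots of $\cS$:
\be\label{fourier}
Z/Z_{\setminus\cS}=\sum_J\hat F_J\av{s_J}_{\setminus\cS},\qquad\hat F_\emptyset=1.
\ee
The representation $F_\mu\propto\av{e^{zm_\mu}}_z$ shows that $\hat F_J=0$ unless $J$ meets each pattern in an even number of slots. For these {\em even} sets, $\hat F_J$ is $\prod_J\sgn\xi$ times a positive function of the moduli.

We claim that (\ref{fourier}) tends to one and that $\av{s_J}_{\setminus\cS}\to0$ for every nonempty even set $J$. If $a<1$, every choice of signs on $\cS$ has positive probability. So $Z/Z_{\setminus\mu}\to1$ holds simultaneously for all these choices and all $\mu\in\cS$. As $Z_{\setminus\mu}$ does not depend on the signs of $\mu$, $Z$ is asymptotically independent of the signs on $\cS$. Its flat average over them is $Z_{\setminus\cS}$, and Fourier inversion proves the claim. If $a=1$, Griffiths' inequalities give $1\le Z/Z_{\setminus\cS}\le\prod_{\mu\in\cS}Z/Z_{\setminus\mu}\to1$. All terms of (\ref{fourier}) are then nonnegative, and the claim follows again.

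The sockets used by $\cS$ are assigned to its slots in uniformly random order. The law of $\av{s_J}_{\setminus\cS}$ therefore depends on $J$ only through $|J|$. Take $\cS=\{\mu,\nu,\kappa\}$ with $e_\kappa=e_0$. Even sets of every even cardinality up to $e_\mu+e_\nu$ then exist, and correlations of odd order vanish by symmetry. So for every set $J$ of slots of $\mu$ and $\nu$,
\[
\av{s_J/(F_\mu F_\nu F_\kappa)}\to\delta_{J,\emptyset}.
\]
The average of $1/F_\kappa$ over all patterns of size $e_0$ tends to one in mean square, by the claim for one and for two patterns. Averaging over $\kappa$ thus removes $F_\kappa$, and we conclude that
\be\label{pair}
\text{the Gibbs law of }(s^\mu,s^\nu)\ \to\ b^0_\mu\otimes b^0_\nu .
\ee

Three consequences follow. First, the frequencies of $(\xi^\mu,s^\mu)$ converge to their values under $\QQ$, by a variance computation. Second, $\av{\sigma_i\sigma_j}\to0$ for typical pairs of neurons. Thus $\E\av{y^2}\to0$, and every set of neurons determined by the network has total spin $o(N)$. Third, a random switch changes $Z$ by the factor
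\[
\Big\langle\frac{F_\mu(s'^\mu)F_\nu(s'^\nu)}{F_\mu(s^\mu)F_\nu(s^\nu)}\Big\rangle\to1 .
\]

Suppose now that $A>1$. Choose $K$ so that patterns of size at most $K$ already contribute more than one to $A$ in (\ref{AM}). Condition on the links of all larger patterns. The remaining links form a uniform matching with binomially thinned neuron degrees, and the parameter $A$ of this subnetwork is the contribution just mentioned.

By (\ref{joint}), the law of the remaining links given $X$ is proportional to $1/Z$ on the matchings that join equal spins. Apply (\ref{mlsi}) to this law, with the two spin values as classes; each class contains asymptotically half of the links. The logarithms are bounded, and they tend to zero for a random switch. Hence the subnetwork has $D_1=o(N)$. By $(*)$, the Gibbs sample is locally free on it, contradicting Lemma 4. This proves (ii) for $A>1$, whatever the bias.

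{\em Growing means --}
It remains to treat $A\le1<M$. We construct $x$ with $\cB(x)>0$. Up to a factor $-1/2$, the quadratic part of $\cB$ is the Bethe Hessian form \cite{SKZ}
\be\label{Q}
Q(x)=\E x_o^2+\alpha\,\E\big[x^{\sf T}(C^{-1}-\Id)x\big],
\ee
where in the last term $x$ is restricted to the neurons of a typical pattern. The trial function will solve the linearized cavity equations with a source and with damping. The damping is needed at $A=1$. It must be switched off on large patterns, because $C^{-1}$ is unbounded there.

Fix a large $K$ and $0<\zeta<1$. A pattern receives messages $\phi=\mathbf 1+w$ from its neurons and returns
\[
\psi=\begin{cases}(C-\Id)(\mathbf 1+\zeta w),&e\le K,\\ (C-\Id)w-\mathbf 1,&e>K.\end{cases}
\]
If $w$ is centred, the mean $\bar\psi$ of $\psi$ on a typical link does not depend on the law of $w$, and $\bar\psi\to M/B_d$ as $K\to\infty$. At a neuron set
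\begin{align*}
x_i&=t\,d_i1_{d_i\le K}+\sum_{\mu\ni i}(\psi_{\mu\to i}-\bar\psi),\\
\phi_{i\to\mu}&=x_i-\psi_{\mu\to i},
\end{align*}
where $t=(1+\bar\psi)/\omega_K$ and $\omega_K=\E[d^21_{d\le K}]/\bar d$. This choice of $t$ keeps $w$ centred.

Split $A=A_\le+A_>$ according to pattern size. Starting from $w=0$, each iteration multiplies the variance of the increment by $A_\zeta=\zeta^2A_\le+A_><1$. The iteration therefore converges in $L^2$ on $\TT$. The limit satisfies $\Var w=c_K+A_\zeta\Var w$ with $c_K$ independent of $\zeta$, so $\Var w=O(1/(1-\zeta))$.

On each link $x=\phi+\psi$. On a pattern this reads $x=Cv+v'$, with
\[
(v,v')=\begin{cases}(\mathbf 1+\zeta w,\ (1-\zeta)w),&e\le K,\\ (w,\ 0),&e>K.\end{cases}
\]
Expanding,
\begin{align*}
x^{\sf T}(C^{-1}-\Id)x={}&-|(C-\Id)v|^2-v^{\sf T}(C-\Id)v\\
&-2v^{\sf T}(C-\Id)v'+v'^{\sf T}(C^{-1}-\Id)v'.
\end{align*}
The components of $w$ are centred, independent of each other and independent of $C$, and $C-\Id$ has zero diagonal. So the third term has mean zero. The fourth has mean $O((1-\zeta)^2\Var w)=O(1-\zeta)$ at fixed $K$. For both ranges of $e$, the first two terms together have mean $-\E\sum_k(\psi_k^2+\psi_k)$.

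Since $\E x_o^2=\bar d\,(t^2\omega_K+\Var\psi)$, the variance of $\psi$ cancels in (\ref{Q}), and
\[
\frac{Q(x)}{\bar d}=(1+\bar\psi)\Big(\frac{1+\bar\psi}{\omega_K}-\bar\psi\Big)+O(1-\zeta).
\]
As $K\to\infty$, the first term tends to
\[
\Big(1+\frac M{B_d}\Big)\frac{1-M}{1+B_d}<0 .
\]
We can thus fix $K$, and then $\zeta$, so that $Q(x)<0$.

Finally we make $x$ bounded. For large $K$, the clusters of neurons connected through patterns of size above $K$ are subcritical, hence finite. For $R\ge K$, obtain $x^R$ by setting $x$ to zero on each cluster that contains a pattern of size above $R$ or a neuron with $|x_i|>R$. On a pattern of size above $K$, $x^R$ is either $x$ or zero. On the other patterns $C^{-1}$ is bounded. Dominated convergence gives $Q(x^R)\to Q(x)$, so $Q(x^R)<0$ for some $R$.

This $x^R$ is bounded and vanishes on all patterns of size above $R$. Therefore
\[
\cB(\epsilon x^R)=-\tfrac12\epsilon^2Q(x^R)+O(\epsilon^4)>0
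\]
for small $\epsilon$, and Lemma 3 gives $\liminf p_N>0$. By (\ref{identity}) and $I(y)\le y^2\ln2$, also $\liminf\E\av{y^2}>0$. We showed above that $\Delta_N\to0$ along a subsequence forces $\E\av{y^2}\to0$, so $\liminf\Delta_N>0$. This completes the proof of (ii) and (iii).

In conclusion, we have shown that a finitely connected multitasking network retrieves its patterns in parallel, free of cross-talk, exactly when $\max(A,M)\le1$. No discontinuous transition precedes the bifurcations of \cite{STAB}, and at every point beyond them a positive fraction of the overlap distributions is distorted. For finite second moments, the interference integrated over temperature is constructive when only $M$ exceeds one and destructive when only $A$ does. The proof carries over to the bipartite spin glass with binary hidden spins, $F_\mu\propto\cosh(\beta m_\mu)$, with the corresponding $C_{kl}$, because an isolated pattern is again gauge equivalent to the marginal of a ferromagnet. Our results concern equilibrium. They leave open the time needed to reach it, the structure of the glassy phase, and the sign of the interference when both thresholds are exceeded.

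\end{document}
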